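\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage[pdfborder={0 0 0}]{hyperref}
\usepackage{geometry}

\title{Ages of alleles\\ in GEM and Gibbs models for species sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\GEM}{\mathsf{GEM}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sizem}{\mbox{(size$-\alpha$)}}
\newcommand{\Dir}{\mathrm{Dir}}
\newcommand{\EE}{\mathcal{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\begin{document}
\maketitle

\begin{abstract}
We find the order by age of the alleles in a large population whose allelic partition follows the two parameter $\GEM(\alpha,\theta)$ model, or any Gibbs$(\alpha)$ model, with $0<\alpha<1$. The population evolves by uniform deaths and by births that follow the prediction rule of the partition, as in the Moran models which approximate Petrov's diffusion, and its size may vary arbitrarily. If it has been large for a long time, then alleles with frequencies $P_i$ are ranked by age like the ratios $P_i/G_i$, for independent gamma$(1+\alpha)$ variables $G_i$. This is not the size-biased order. It gives an explicit age-ordered sampling formula, which extends that of Donnelly and Tavar\'e from $\alpha=0$. The $\sizem$-biased order of Pitman and Yakubovich describes the opposite extreme, a population which has only grown. For $\GEM(\alpha,\theta)$ we also find the joint law of the ages themselves. The proofs rest on a function of the allele counts which is exactly harmonic both for births and for deaths.
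\end{abstract}

\tableofcontents

\section{Introduction}

This article concerns the relation between the frequency of an allele and its age, in populations whose allele frequencies decay like a power. The basic model for such frequencies is the $\GEM(\alpha,\theta)$ distribution of
\[
Y_1,\qquad (1-Y_1)Y_2,\qquad (1-Y_1)(1-Y_2)Y_3,\qquad\ldots
\]
for independent beta$(1-\alpha,\theta+i\alpha)$ variables $Y_i$, where $0\le\alpha<1$ and $\theta>-\alpha$. It belongs to the class of Gibbs$(\alpha)$ models \cite{GP,CSP}. In these, each newly sampled individual either carries a new allele, or copies an allele already seen $n_i$ times with probability proportional to $n_i-\alpha$.

The $\GEM$ frequencies are in size-biased order. For $\alpha=0$ this order has a genetic meaning, established by Watterson and Guess \cite{WG}, Kelly \cite{Kel}, Donnelly and Tavar\'e \cite{DT} and Ethier \cite{Eth}:
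\begin{quote}
at equilibrium in the neutral infinitely-many-alleles model, the order of alleles by age is size-biased, both in the population and in a sample.
\end{quote}
For $\alpha>0$, population dynamics with the two parameter equilibrium were introduced by Petrov \cite{Pet} and by Ruggiero and Walker \cite{RW}, and developed in \cite{CDERS,FPRW,GRSZ}. Work on ages for $\alpha>0$ has started from an assumed ordering, such as the order of appearance in \cite{GS}. In particular, Pitman and Yakubovich \cite{PY} proved that \emph{if} the age-ranked frequencies of a Gibbs$(\alpha)$ population are in size-biased order, then the age order in a sample is $\sizem$-biased. An allele with $n_i$ copies, in a sample of $n$ individuals with $k$ alleles, is then the oldest with probability $(n_i-\alpha)/(n-k\alpha)$. This leaves open what the age order is in a population that actually evolves. We answer that question here.

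The population starts empty and changes by one individual at a time. At a death, a uniformly chosen individual is removed. At a birth, the newcomer receives its allele by the prediction rule of the Gibbs$(\alpha)$ model, applied to the individuals then alive. The succession of births and deaths is an arbitrary finite deterministic sequence, the \emph{history}. We record it by writing $N_t$ for the population size $t$ events before the present. Whatever the history, the present population is distributed like a sample of size $N_0$ from the model. Put
\begin{equation}\label{clock}
\tau(t):=\sum_{u<t}N_u^{-2},\qquad t_L:=\min\{t:N_t\le L\}.
\end{equation}
So $\tau$ measures time in the usual coalescent units. We call a sequence of histories \emph{long} if $\tau(t_L)\to\infty$ for every fixed $L$, meaning that the population has been large for a long time.

For example, growth to size $N$ followed by alternating deaths and births gives the Moran models of \cite{Pet,RW}. These histories are long if $N\to\infty$ and the number of replacements is much larger than $N^2$. The Moran model at equilibrium is included by letting that number tend to infinity first.

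\begin{theorem}\label{thm:main}
Let $0<\alpha<1$, and consider $\GEM(\alpha,\theta)$ or any other Gibbs$(\alpha)$ model, with ranked frequencies $P_1\ge P_2\ge\cdots$. Along any long sequence of histories, the present frequencies of the oldest, second oldest, $\ldots$ alleles converge jointly in distribution to the $P_i$ arranged in decreasing order of $P_i/G_i$. Here the $G_i$ are independent gamma$(1+\alpha)$ variables, independent of $(P_i)$.
\end{theorem}

Exponential variables $G_i$ would give the size-biased order. So for $\alpha>0$ the age-ranked frequencies at equilibrium do not have the $\GEM(\alpha,\theta)$ distribution. For instance, an allele of small frequency $x$ is older than a given common allele with probability of order $x^{1+\alpha}$, rather than $x$. In a population that has only grown, the age order is the order of appearance, and the theorem of \cite{PY} applies. Thus the age order depends on the past of the population when $\alpha>0$, yet it is the same for all long histories.

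For samples we obtain the following extension of the Donnelly--Tavar\'e formula. The weights $V_{k:n}$ of the model are recalled in \eqref{eppf}.

\begin{corollary}\label{crl:sample}
In the limit of Theorem \ref{thm:main}, the alleles in a sample with counts $n_1,\ldots,n_k$ are ranked by age like independent beta$(n_i-\alpha,1+\alpha)$ variables. The counts in a sample of size $n$, listed from the oldest allele to the youngest, equal $(n_1,\ldots,n_k)$ with probability
\begin{equation}\label{sampling}
n!\,V_{k:n}\Bigl(\frac{\sin\pi\alpha}{\pi\alpha}\Bigr)^k\int_{1>u_1>\cdots>u_k>0}\ \prod_{j=1}^k u_j^{\,n_j-1-\alpha}(1-u_j)^{\alpha}\,du_j .
\end{equation}
\end{corollary}

Watterson and Guess asked whether the most frequent allele is the oldest. For $\alpha>0$ it is so more often than the $\sizem$-biased rule predicts.

\begin{corollary}\label{crl:frequent}
If $n_1=\max_i n_i$ and the counts are not all equal, then in Corollary \ref{crl:sample} the first allele is the oldest with probability strictly greater than $(n_1-\alpha)/(n-k\alpha)$.
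\end{corollary}

For $\GEM(\alpha,\theta)$ we can also find the ages themselves. Let $\lambda(d):=d(d-1+\theta)/2$. For fixed $k\ge1$, consider the death process which comes down from infinity, jumps from $n$ to $n-1$ at rate $\lambda(n+k\alpha)$ for $n\ge k$, and stops at $k-1$. Let $q_n(T)$ be the probability that it is in state $n$ at time $T$.

\begin{theorem}\label{thm:ages}
Consider the $\GEM(\alpha,\theta)$ model with $0<\alpha<1$, along a long sequence of histories. Condition on present populations in which $k$ specified alleles have frequencies converging to $x_1,\ldots,x_k>0$. Their ages, measured by $\tau$, converge jointly in distribution to a limit which does not depend on the histories. In that limit all $k$ alleles are older than $T$ with probability
\begin{equation}\label{survival}
\sum_{n\ge k}q_n(T)\,\BP\bigl(Z^{(n)}_1<x_1,\ldots,Z^{(n)}_k<x_k\bigr),
\end{equation}
where $Z^{(n)}$ has the Dirichlet$(1+\alpha,\ldots,1+\alpha,\,n-k+1)$ distribution.
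\end{theorem}

The full joint law is given in \eqref{joint}. For $\alpha=0$, formula \eqref{survival} is the lines of descent formula of Griffiths \cite{Gri} and Tavar\'e \cite{Tav}. For a general Gibbs$(\alpha)$ model we obtain only the order of the ages. For histories between the two extremes we treat only pairs of alleles in the $\GEM(\alpha,\theta)$ model.

The closest earlier work is that of Forman, Pal, Rizzolo and Winkel \cite{FPRW}. In their two parameter Fleming--Viot process, finitely many atoms evolve as one of Pal's Wright--Fisher diffusions with negative mutation rates \cite{Pal}. These are built from squared Bessel processes of dimension $-2\alpha$, whose lifetime from $x$ is $x/(2G)$ with $G$ gamma$(1+\alpha)$ \cite{GJY}. The order in which atoms will be lost in that diffusion can therefore be read from these papers, and this suggested the form of Theorem \ref{thm:main}. Our proof uses no diffusion limit, which is what allows general Gibbs weights and arbitrary histories. Recent work on the dynamics of age-ordered alleles \cite{RS} treats $\alpha=0$.

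Section \ref{sec:bac} sets up the model and its time reversal. Section \ref{sec:main} proves a uniform version of Theorem \ref{thm:main}, and the corollaries. Section \ref{sec:related} contains the proof of Theorem \ref{thm:ages}, a formula for young populations, and some checks. One technical estimate is deferred to the Appendix.

\section{Background and notation}\label{sec:bac}

\subsection{Gibbs partitions}

From now on $0<\alpha<1$. A sample of size $n$ from a random discrete distribution partitions $\{1,\ldots,n\}$ according to allele. The model is \emph{Gibbs$(\alpha)$} if each partition with block sizes $n_1,\ldots,n_k$ has probability
\begin{equation}\label{eppf}
p(n_1,\ldots,n_k)=V_{k:n}\prod_{i=1}^k\frac{\Gamma(n_i-\alpha)}{\Gamma(1-\alpha)}
\end{equation}
for some weights $V_{k:n}$. As in \cite{PY}, we assume that the frequencies $P_i$ are strictly positive and sum to $1$. The next individual joins allele $i$ with probability $(n_i-\alpha)V_{k:n+1}/V_{k:n}$, and otherwise has a new allele. Hence
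\begin{equation}\label{rule}
\parbox{0.8\textwidth}{given that the newcomer joins one of a specified set of existing alleles, it joins allele $i$ with probability proportional to $n_i-\alpha$.}
\end{equation}
For $\GEM(\alpha,\theta)$ the unconditional probability of joining allele $i$ is
\begin{equation}\label{gemrule}
(n_i-\alpha)/(n+\theta).
\end{equation}

Let $S$ be the sum of the points of a Poisson process with intensity proportional to $x^{-1-\alpha}dx$ on $(0,\infty)$. The points divided by $S$ are the $\GEM(\alpha,0)$ frequencies, in a different order. All Gibbs$(\alpha)$ frequencies are obtained by changing the law of $S$ while keeping the conditional law of the points given $S$. Weighting by $S^{-\theta}$ gives $\GEM(\alpha,\theta)$. See \cite{GP} and \cite[Chapter 4]{CSP}.

\subsection{The population and its time reversal}

Give the alleles independent uniform labels in $[0,1]$, and let $\mathsf M_N$ be the law of the vector of labels in a sample of size $N$. We represent a population by such a vector. At a death a uniformly chosen coordinate is deleted. At a birth a label is drawn by the prediction rule, with a fresh uniform label for a new allele, and is inserted at a uniformly chosen position.

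\begin{lemma}\label{lmm:reverse}
The population $t$ events before the present has law $\mathsf M_{N_t}$. In the direction of increasing $t$ the populations form a Markov chain. It makes a death if $N_{t+1}=N_t-1$, and a birth if $N_{t+1}=N_t+1$, by the same rules as above.
\end{lemma}

\begin{proof}
By exchangeability, a birth applied to $\mathsf M_N$ and a death applied to $\mathsf M_{N+1}$ give the same joint law for the smaller and the larger population. Induction from the empty population gives the first claim. A Markov chain read backwards is a Markov chain, whose transitions are determined by the joint laws of consecutive states. This gives the second claim.
\end{proof}

We call this chain the \emph{backward process}, and its two kinds of transitions \emph{down steps} and \emph{up steps}. A lost allele never returns. So the age of a present allele is the time for which it survives in the backward process, and no two ages are equal. This use of time reversal goes back to Watterson \cite{Wat}.

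We shall compare up and down steps by a telescoping sum. Let $z_0,\ldots,z_t$ be positive integers with increments in $\{-1,0,1\}$, and put $z_u^+:=\max(z_u,z_{u+1})$. Then
\begin{equation}\label{telescope}
\sum_{u<t:\,z_{u+1}>z_u}\frac1{z_u^+(z_u^+-1)}-\sum_{u<t:\,z_{u+1}<z_u}\frac1{z_u^+(z_u^+-1)}=\frac1{z_0}-\frac1{z_t}.
\end{equation}

\subsection{Gamma-biased random order}

For $x_1,\ldots,x_k>0$ and independent gamma$(1+\alpha)$ variables $G_j$, put
\[
H(x_1,\ldots,x_k):=\BP(x_1/G_1>\cdots>x_k/G_k).
\]
This function is continuous, and is unchanged when all $x_j$ are multiplied by a constant. For $k=2$ it is the beta$(1+\alpha,1+\alpha)$ distribution function evaluated at $x_1/(x_1+x_2)$. If $\sum_iP_i=1$ then $\sum_i\BP(P_i/G_i>y\mid P_1,P_2,\ldots)<\infty$ for each $y>0$. So $P_i/G_i\to0$, and the decreasing arrangement in Theorem \ref{thm:main} exists.

For positive integers $n_j$, let $\gamma_j$ be gamma$(n_j-\alpha)$ variables, independent of each other and of the $G_j$. Then $B_j:=\gamma_j/(\gamma_j+G_j)$ is beta$(n_j-\alpha,1+\alpha)$. Put
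\begin{equation}\label{Phi}
\Phi(n_1,\ldots,n_k):=\BP(B_1>\cdots>B_k)=\BE H(\gamma_1,\ldots,\gamma_k).
\end{equation}
By the law of large numbers, $\Phi(n_1,\ldots,n_k)\to H(x_1,\ldots,x_k)$ if $N\to\infty$ and $n_j/N\to x_j>0$.

\section{Main results}\label{sec:main}

Theorem \ref{thm:main} follows from a statement about finite populations, which is uniform over Gibbs weights and histories.

\begin{theorem}\label{thm:uniform}
For each $\eps>0$ there are constants $L$ and $T$, depending only on $\alpha$ and $\eps$, such that the following holds for every Gibbs$(\alpha)$ model and every history with $\tau(t_L)\ge T$. Let $a_1,\ldots,a_k$ be the alleles of present frequency at least $\eps$, and $n_1,\ldots,n_k$ their counts. For a permutation $\sigma$, let $p_\sigma$ be the conditional probability, given the present population, that $a_{\sigma(1)},\ldots,a_{\sigma(k)}$ is their order from oldest to youngest. Then
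\[
\BE\sum_\sigma\bigl|\,p_\sigma-\Phi(n_{\sigma(1)},\ldots,n_{\sigma(k)})\bigr|\le\eps .
\]
\end{theorem}

The key is that $\Phi$ is harmonic for each kind of step separately. Write $e_j$ for the $j$th unit vector.

\begin{lemma}\label{lmm:key}
Let $n=(n_1,\ldots,n_k)$ and $s=n_1+\cdots+n_k$. If all $n_j\ge2$, then
\[
\sum_{j=1}^k\frac{n_j-\alpha}{s-k\alpha}\,\Phi(n+e_j)=\Phi(n)=\sum_{j=1}^k\frac{n_j}{s}\,\Phi(n-e_j).
\]
\end{lemma}

\begin{proof}
By \eqref{Phi}, $\Phi(n)$ is the mean of $H$ under the Dirichlet$(n_1-\alpha,\ldots,n_k-\alpha)$ law. Multiplying that law by the $j$th coordinate gives $(n_j-\alpha)/(s-k\alpha)$ times the law for $n+e_j$. Summing over $j$ gives the first identity.

For the second, put $R_j:=-\log(1-B_j)$. A beta$(1+\alpha,n_j-\alpha)$ variable is the product of independent beta$(1+\alpha,n_j-1-\alpha)$ and beta$(n_j,1)$ variables. So we may write $R_j=R_j'+X_j$, where $R_j'$ has the law of $R_j$ with $n_j-1$ in place of $n_j$, $X_j$ is exponential with rate $n_j$, and all these variables are independent. Subtract $\min_iX_i$ from every $R_j$, which does not change their order. The minimum is attained at $j$ with probability $n_j/s$. Given that event, by lack of memory, the new vector has the law of $(R_1,\ldots,R_k)$ for the counts $n-e_j$.
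\end{proof}

So the succession of births and deaths is irrelevant until some allele is reduced to a single copy. If the other alleles are still numerous at that moment, then the rare one is very likely to be lost first, and $\Phi$ is close to its value for the remaining alleles. The next two lemmas make this precise.

\begin{lemma}\label{lmm:two}
Follow two alleles $a,b$ in the backward process. Let $s=n_a+n_b$ and $r=n_a/s$, stopped when one of them is lost.
\begin{itemize}
\item[(i)] $(r-\frac12)^2$ is a submartingale. At a down step from population size $N$ its expected increment is $\frac sN\,r(1-r)/(s-1)^2$.
\item[(ii)] For $0<y\le\frac12$, the conditional probability that the ratio ever enters $[y,1]$, starting from the value $r$, is at most $r/y$. In particular $a$ outlasts $b$ with probability at most $2r$.
\end{itemize}
\end{lemma}

\begin{proof}
Given that a down step removes a copy of $a$ or $b$, the new ratio has mean $r$ and variance $r(1-r)/(s-1)^2$. Given that an up step adds such a copy, by \eqref{rule} the new ratio has mean
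\[
r+\frac{\alpha(2r-1)}{(s+1)(s-2\alpha)} .
\]
So the mean moves away from $\frac12$, and (i) follows from Jensen's inequality. The same formulas show that $\min(r,\frac12)$ is a supermartingale, which gives (ii).
\end{proof}

\begin{lemma}\label{lmm:separate}
For all $\eps,\eps'>0$ and $M\ge2$ there are $L$ and $T$, depending only on these numbers, with the following property. If $\tau(t_L)\ge T$, then with probability at least $1-\eps'$, for every two alleles of present frequency at least $\eps$, at the first step of the backward process when one of them has a single copy, the other has at least $M$ copies.
\end{lemma}

This is the only place where the length of the history matters. The proof is in the Appendix.

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Write $\BP_0$ and $\BE_0$ for conditioning on the present population. Let $\mathcal G$ be the event in Lemma \ref{lmm:separate}, and $\beta:=\BP_0(\mathcal G^c)$, so $\BE\beta\le\eps'$. We take $L\ge2/\eps$, so that all $n_j\ge2$. Let $c_M$ be the probability that a beta$(1-\alpha,1+\alpha)$ variable exceeds an independent beta$(M-\alpha,1+\alpha)$ variable. Then $c_M$ decreases to $0$ as $M\to\infty$.

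Consider the identity permutation. Let $\zeta_j$ be the first step at which $a_j$ has a single copy. Put $\rho_i:=\min(\zeta_1,\ldots,\zeta_i)$ and $\rho_{k+1}:=0$. Let $\Phi_i(t)$ be the value of $\Phi$ at the counts of $a_1,\ldots,a_i$ after $t$ steps. By \eqref{rule} and Lemmas \ref{lmm:reverse} and \ref{lmm:key}, $\Phi_i(t\wedge\rho_i)$ is a martingale. Let
\[
\EE_i:=\{\zeta_k<\cdots<\zeta_{i+1}<\rho_i\},
\]
with $\EE_k$ the sure event. This event is determined at step $\rho_{i+1}\le\rho_i$, so
\begin{equation}\label{stop}
\BE_0[\Phi_i(\rho_{i+1});\EE_i]=\BE_0[\Phi_i(\rho_i);\EE_i].
\end{equation}

Let $i\ge2$. On $\mathcal G$, at step $\rho_i$ exactly one allele $a_j$ with $j\le i$ has a single copy, and the others have at least $M$. If $j<i$, then $\Phi_i(\rho_i)\le c_M$, because the event in \eqref{Phi} requires $B_j>B_i$. If $j=i$, then $0\le\Phi_{i-1}(\rho_i)-\Phi_i(\rho_i)\le c_M$, because the two events differ only when $B_i\ge B_{i-1}$. Since $\EE_{i-1}=\EE_i\cap\{\zeta_i<\rho_{i-1}\}$, this gives
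\[
\bigl|\BE_0[\Phi_i(\rho_i);\EE_i]-\BE_0[\Phi_{i-1}(\rho_i);\EE_{i-1}]\bigr|\le c_M+\beta .
\]
Combine this with \eqref{stop} for $i=k,\ldots,2$. As $\Phi_1=1$, we obtain
\[
\bigl|\Phi(n_1,\ldots,n_k)-\BP_0(\zeta_k<\cdots<\zeta_1)\bigr|\le k(c_M+\beta).
\]

If $a_l$ has at least $M$ copies at step $\zeta_j$, then by Lemma \ref{lmm:two} it is outlasted by $a_j$ with conditional probability at most $2/M$. So the order of the ages differs from the order of the $\zeta_j$ with $\BP_0$-probability at most $\beta+2k^2/M$. The same bounds hold for each of the $k!$ permutations, and $k\le1/\eps$. It remains to choose $M$ large and $\eps'$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take the present populations to be initial segments of one infinite sample from $(P_i)$, and run the backward processes from them. Let $n_i$ be the count of the allele with frequency $P_i$. Then $n_i/N_0\to P_i$ for all $i$ almost surely. By Theorem \ref{thm:uniform}, for each $m$ the conditional law of the age order of alleles $1,\ldots,m$ converges in probability to the law of the order of $P_1/G_1,\ldots,P_m/G_m$ given $(P_i)$.

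It remains to show that rare alleles are not among the oldest. Fix $j\le m$. By Lemma \ref{lmm:two}, the conditional probability that some allele $i>m$ is older than at least one of the alleles $1,\ldots,j$ is at most
\[
2j\sum_{i>m}n_i\Big/\min_{l\le j}n_l\ \longrightarrow\ 2j\sum_{i>m}P_i\big/P_j .
\]
This limit tends to $0$ as $m\to\infty$. So for large $m$, with probability close to $1$, the $j$ oldest alleles are among the first $m$. The same is true of the $j$ largest ratios $P_i/G_i$, and the conclusion follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{crl:sample}]
In the coupling above, take the first $n$ individuals as the sample. In the limit its alleles are ranked by the ratios $P_i/G_i$, with the $G_i$ independent of the sample. Condition on the partition of the sample, with counts $n_1,\ldots,n_k$. By \eqref{rule}, the later individuals who carry one of these alleles follow a P\'olya urn with initial weights $n_j-\alpha$. So the $k$ frequencies are proportional to a Dirichlet$(n_1-\alpha,\ldots,n_k-\alpha)$ vector, and \eqref{Phi} gives the first claim. Counting ordered set partitions, the required probability is
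\[
\binom{n}{n_1,\ldots,n_k}\,p(n_1,\ldots,n_k)\,\Phi(n_1,\ldots,n_k).
\]
Insert \eqref{eppf} and the beta densities, and use $\Gamma(1-\alpha)\Gamma(1+\alpha)=\pi\alpha/\sin\pi\alpha$, to get \eqref{sampling}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{crl:frequent}]
We use a selection argument of the kind introduced by Bahadur \cite{Bah}. Let $\sigma$ be a uniform random permutation of $\{1,\ldots,k\}$. Given $\sigma$, observe independent variables $U_j=\gamma_j/G_j$, where $\gamma_j$ is gamma$(n_{\sigma(j)}-\alpha)$, and try to guess $\sigma^{-1}(1)$. Given $U_j/(1+U_j)=u_j$ for all $j$, the probability of $\sigma$ is proportional to $\prod_ju_j^{n_{\sigma(j)}}$. If $u_i>u_l$, then exchanging $\sigma(i)$ and $\sigma(l)$ shows that $\sigma(i)=1$ is strictly more probable than $\sigma(l)=1$. So the unique optimal rule is to choose the largest $U_j$. Its probability of success is the probability that the first allele is the oldest.

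Another rule is to choose the largest $U_j/\beta_j$, for independent beta$(1,\alpha)$ variables $\beta_j$. Since $G_j\beta_j$ is standard exponential, this rule succeeds with probability $(n_1-\alpha)/(n-k\alpha)$. It differs from the optimal rule with positive probability.
\end{proof}

The limit in Theorem \ref{thm:main} has a direct construction, which takes the place of stick-breaking.

\begin{corollary}\label{crl:poisson}
Let $\Gamma_1<\Gamma_2<\cdots$ be the points of a unit rate Poisson process, let $E_j$ be independent standard exponential variables, and put $S:=\sum_j\Gamma_j^{-1/\alpha}E_j$. For $\GEM(\alpha,\theta)$, the limiting frequencies from oldest to youngest are distributed as
\[
\bigl(\Gamma_j^{-1/\alpha}E_j/S,\ j=1,2,\ldots\bigr)
\]
under the law with density proportional to $S^{-\theta}$. Other Gibbs$(\alpha)$ models correspond to other changes of the law of $S$.
\end{corollary}

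\begin{proof}
Mark each point $x$ of a Poisson process of intensity $x^{-1-\alpha}dx$ with an independent gamma$(1+\alpha)$ variable $g$, and put $y=x/g$. The points $(y,g)$ are Poisson with intensity proportional to
\[
(yg)^{-1-\alpha}\,g\,dy\ g^{\alpha}e^{-g}\,dg=y^{-1-\alpha}dy\ e^{-g}dg .
\]
So the ranked values of $y$ are a constant multiple of $\Gamma_j^{-1/\alpha}$, and their marks are independent exponentials. Finally $x=yg$, and changing the law of $\sum x$ does not affect the conditional law of the marks given the points $x$.
\end{proof}

With gamma$(1-\alpha)$ variables in place of the $E_j$, the same calculation gives a known representation of the size-biased order; see \cite{PPY,Bas}.

\section{Related calculations}\label{sec:related}

\subsection{The ages in the $\GEM(\alpha,\theta)$ model}

Fix $k\ge1$. Let $\Delta:=\{x\in[0,1]^k:\sum_jx_j\le1\}$, and write $x_0:=1-x_1-\cdots-x_k$. For integers $m_0\ge0$ and $m_1,\ldots,m_k\ge1$ with sum $|m|=n$, put
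\[
w_m(x):=\Gamma(n+k\alpha+1)\,\frac{x_0^{m_0}}{m_0!}\prod_{j=1}^k\frac{x_j^{m_j+\alpha}}{\Gamma(m_j+\alpha+1)} .
\]
Let $\Dir_m$ be the law of the first $k$ coordinates of a Dirichlet$(m_1,\ldots,m_k,m_0+\theta+k\alpha)$ vector. Define kernels on $\Delta$ by
\[
K_n(x,\cdot):=\sum_{|m|=n}w_m(x)\Dir_m,\qquad Q_T:=\sum_{n\ge k}q_n(T)K_n .
\]
Mixtures of this form go back to \cite{Gri,EG}. For the ranked two parameter diffusion there is one with rates $\lambda(n)$ \cite{GRSZ}. Following $k$ particular alleles shifts the rates to $\lambda(n+k\alpha)$.

In the density of $Z^{(n)}$, write $1-\sum_ju_j=x_0+\sum_j(x_j-u_j)$ and expand the power $n-k$ by the multinomial theorem. Integrating over $0<u_j<x_j$ gives
\begin{equation}\label{mass}
K_n(x,\Delta)=\BP\bigl(Z^{(n)}_1<x_1,\ldots,Z^{(n)}_k<x_k\bigr)\le1 .
\end{equation}
Suppose that $x_1,\ldots,x_k>0$. By Stirling's formula, the ratio of $w_m(x)$ to the corresponding multinomial probability tends to $1$ when $n\to\infty$ and $m/n\to(x_0,\ldots,x_k)$. With \eqref{mass} this shows that, for continuous $\varphi$ on $\Delta$,
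\begin{equation}\label{bernstein}
K_n\varphi(x)\to\varphi(x)\,1(x_1,\ldots,x_k>0)\qquad\mbox{boundedly as }n\to\infty .
\end{equation}

\begin{theorem}\label{thm:kernel}
In the $\GEM(\alpha,\theta)$ model, take a sequence of histories and steps $\bar t$ with $\tau(\bar t)\to T\in(0,\infty)$ and $\min_{u\le\bar t}N_u\to\infty$. Condition on present populations in which $k$ specified alleles have frequencies converging to $x_1,\ldots,x_k>0$. Then the law of their frequencies at step $\bar t$, restricted to the event that all $k$ are still present, converges weakly to $Q_T(x,\cdot)$.
\end{theorem}

\begin{proof}
Let $\mathcal P$ be the span of the monomials $x^a=x_1^{a_1}\cdots x_k^{a_k}$ with all $a_j\in\{1+\alpha,2+\alpha,\ldots\}$. The operator
\[
A:=\frac12\sum_{i,j=1}^kx_i(\delta_{ij}-x_j)\partial_i\partial_j-\frac12\sum_{j=1}^k(\alpha+\theta x_j)\partial_j
\]
satisfies $Ax^a=\frac12\sum_ja_j(a_j-1-\alpha)x^{a-e_j}-\lambda(|a|)x^a$. So it maps $\mathcal P$ to itself without raising the degree, and $e^{TA}$ is defined on $\mathcal P$.

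\emph{Moments.} For $f=x^a$ and counts $n_j\ge0$ in a population of size $N$, put
\[
\hat f(n,N):=\frac{\Gamma(N+\theta)}{\Gamma(N+\theta+|a|)}\prod_{j=1}^k\frac{\Gamma(n_j-\alpha+a_j)}{\Gamma(n_j-\alpha)},
\]
and extend this linearly to $\mathcal P$. Then $\hat f(n,N)-f(n/N)\to0$ uniformly in $n$ as $N\to\infty$. Suppose that all $n_j\ge1$, and let $d=|a|$. By \eqref{gemrule}, an up step multiplies $\hat f$ on average by
\[
\frac{N+\theta}{N+\theta+d}\Bigl(1+\sum_j\frac{a_j}{N+\theta}\Bigr)=1 .
\]
A down step multiplies it on average by
\[
\frac{N+\theta+d-1}{N+\theta-1}\Bigl(1-\frac1N\sum_j\frac{n_ja_j}{n_j+a_j-1-\alpha}\Bigr)
=\frac{N+\theta+d-1}{N(N+\theta-1)}\Bigl(N-d+\sum_j\frac{a_j(a_j-1-\alpha)}{n_j+a_j-1-\alpha}\Bigr).
\]
Since $(N+\theta+d-1)(N-d)=N(N+\theta-1)-2\lambda(d)$, the expected increment of $\hat f$ at step $u$ is exactly $\kappa_u\widehat{Af}$. Here $\kappa_u:=2/(N_u(N_u+\theta-1))$ for a down step and $\kappa_u:=0$ for an up step. This is a version with fractional exponents of an identity of Petrov \cite{Pet}. By \eqref{telescope}, $\sum_{u<\bar t}\kappa_u\to T$.

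For $f\in\mathcal P$ put $f_t:=\prod_{t\le u<\bar t}(I+\kappa_uA)f$. Then $\hat f_t$, evaluated at the state after $t$ steps, is a martingale when stopped at the first loss of one of the $k$ alleles. The $f_t$ lie in a bounded subset of a finite dimensional subspace of $\mathcal P$, and they vanish when a coordinate is zero. So the value of the martingale at such a loss tends to $0$ uniformly. Also $f_0\to e^{TA}f$. Hence every subsequential weak limit $\bar Q$ of the restricted laws on $\Delta$ satisfies
\begin{equation}\label{moments}
\bar Qf=e^{TA}f(x)\qquad(f\in\mathcal P).
\end{equation}

\emph{Identification.} Let $|m|=n$ and $d=n+k\alpha$. Write $\tilde m_j=m_j$ for $j\ge1$ and $\tilde m_0=m_0+\theta+k\alpha$. Differentiation gives
\[
Aw_m=\frac d2\sum_{j=0}^k(\tilde m_j-1)\,w_{m-e_j}-\lambda(d)\,w_m ,
\]
where terms with an inadmissible index $m-e_j$ are omitted. For $|m|=n-1$ we have $\sum_j\tilde m_j\Dir_{m+e_j}=(d-1+\theta)\Dir_m$. So for continuous $\varphi$ the functions $K_n\varphi\in\mathcal P$ satisfy
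\[
AK_n\varphi=\lambda(n+k\alpha)\,(K_{n-1}\varphi-K_n\varphi),\qquad K_{k-1}:=0 .
\]
Thus $e^{TA}K_n\varphi=\sum_{l=k}^nq_{n,l}(T)K_l\varphi$, where $q_{n,l}(T)$ is the transition probability of the death process. Since $\sum_n1/\lambda(n+k\alpha)<\infty$, the law $q_{n,\cdot}(T)$ converges to $q_\cdot(T)$ in total variation. Apply \eqref{moments} to $K_n\varphi$ and let $n\to\infty$. By \eqref{bernstein}, the restriction of $\bar Q$ to $\{y_1,\ldots,y_k>0\}$ is $Q_T(x,\cdot)$.

\emph{The boundary.} For a single allele with count $n\ge1$, put $z:=(n-\alpha)/(N+\theta)\in(0,1)$. Its expected increment at step $u$ is $-\frac12\kappa_u(\alpha+\theta z)$, and $\alpha+\theta z\ge\min(\alpha,\alpha+\theta)>0$. When the allele is lost, $z=o(1)$. By optional stopping, an allele of frequency less than $\eps$ survives a further $\tau$-time $h$ with probability at most $C\eps/h+o(1)$. Apply this at $\tau$-time $T-h$, and use the previous paragraph at that time. We get
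\[
\bar Q(\Delta)\le Q_{T-h}(x,\Delta)+kC\eps/h .
\]
Let $\eps\to0$ and then $h\to0$. The function $T\mapsto Q_T(x,\Delta)$ is continuous, since the death process has no fixed times of discontinuity. So $\bar Q(\Delta)\le Q_T(x,\Delta)$, and $\bar Q=Q_T(x,\cdot)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ages}]
Formula \eqref{survival} follows from Theorem \ref{thm:kernel} and \eqref{mass}. It tends to $0$ as $T\to\infty$, so the ages are tight. By \eqref{gemrule}, the counts of any set of alleles form a Markov chain on their own, and Theorem \ref{thm:kernel} allows any convergent sequence of initial states. So for $0<T_1<\cdots<T_k$, induction on $k$ shows that the probability that allele $j$ is older than $T_j$ for every $j$ converges to
\begin{equation}\label{joint}
F_k(x;T_1,\ldots,T_k):=\int Q_{T_1}(x,dy)\,F_{k-1}(y_2,\ldots,y_k;\,T_2-T_1,\ldots,T_k-T_1),
\end{equation}
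where $F_0:=1$. The same holds for every other order of the $T_j$. This proves joint convergence.
\end{proof}

\subsection{Young populations}

Now suppose that the population was founded by pure growth, a finite $\tau$-time ago. We use the coupling from the proof of Theorem \ref{thm:main}, and the kernel $Q_T$ for $k=2$.

\begin{corollary}\label{crl:young}
In the $\GEM(\alpha,\theta)$ model, suppose that $\tau(\bar t)\to T\in(0,\infty)$, that $\min_{u\le\bar t}N_u\to\infty$, and that the backward process has only down steps after $\bar t$. Put $x=(P_i,P_j)$ for $i\ne j$. The conditional probability, given the present population, that allele $i$ is older than allele $j$ converges in probability to
\begin{equation}\label{cross}
H(x)+\int\Bigl(\frac{y_1}{y_1+y_2}-H(y)\Bigr)Q_T(x,dy).
\end{equation}
\end{corollary}

\begin{proof}
Make a second history by inserting at $\bar t$ so many Moran replacements that the part beyond $\bar t$ is long. Let the two backward processes agree up to $\bar t$. If either allele is lost by then, the age order is the same in both. Otherwise let $y$ be the two frequencies at $\bar t$. For the first history allele $i$ is the older with probability $y_1/(y_1+y_2)$, because that ratio is a martingale under down steps. For the second history the probability is $H(y)+o(1)$ in mean, by Theorem \ref{thm:uniform} applied from step $\bar t$. By Theorem \ref{thm:kernel}, the difference converges to the integral in \eqref{cross}. Finally, Theorem \ref{thm:uniform} applied from step $0$ gives the limit $H(x)$ for the second history.
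\end{proof}

As $T\to0$, \eqref{bernstein} shows that \eqref{cross} tends to the size-biased value $P_i/(P_i+P_j)$. As $T\to\infty$ it tends to $H(P_i,P_j)$. So $T$ interpolates between the setting of \cite{PY} and Theorem \ref{thm:main}.

\subsection{Some checks}

Setting $\alpha=0$ in \eqref{sampling} makes the integral equal to $\prod_j(n_j+\cdots+n_k)^{-1}$. With the Ewens weights $V_{k:n}=\theta^k\Gamma(\theta)/\Gamma(\theta+n)$, this is the formula of \cite{DT}.

For $\alpha=\frac12$ and counts $(2,1)$, the substitution $u=\sin^2\phi$ gives
\[
\Phi(2,1)=\frac8{\pi^2}\int_0^{\pi/2}\Bigl(\phi+\frac{\sin2\phi}2\Bigr)\sin^22\phi\,d\phi=\frac12+\frac8{3\pi^2}=0.770\ldots
\]
The $\sizem$-biased value is $3/4$, in accordance with Corollary \ref{crl:frequent}.

For $k=1$ and $x=1$, formula \eqref{survival} says that the age is a sum of independent exponential variables with rates $\lambda(n+\alpha)$, $n\ge1$. For $\theta=0$ its mean is $\sum_{n\ge1}2/((n+\alpha)(n+\alpha-1))=2/\alpha$. This is the time needed to go from $1$ to $0$ at the constant drift $-\alpha/2$ of the operator $A$.

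\appendix
\section{Appendix: proof of Lemma \ref{lmm:separate}}

The danger is that two alleles become rare together, before their ratio has had time to move. We have little control of the up steps, because the weights $V_{k:n}$ are arbitrary. But an up step of the backward process is a death in the original direction of time. So the changes in a frequency split into a forward and a backward martingale, as in the method of Lyons and Zheng \cite{LZ}.

There are at most $\eps^{-2}$ pairs to consider. So fix a pair $a,b$, chosen as a function of the present population, and work on the event that both have frequency at least $\eps$. For any given $0<\eta<\min(\eps,\frac12)$, we show that the probability of failure is at most $(M+3)\eta$. This suffices, since $\eta$ is arbitrary. We choose $T$, then $\delta<\eps$, and then $L$ so large that $\eta\delta L\ge13$ and $L^{-2}\le\delta^3$.

Let $\bar t$ be the first step with $\tau(\bar t)\ge T$, so $N_t\ge L$ for $t\le\bar t$. Write $s_t=n_a+n_b$, $r_t=n_a/s_t$ and $x_t=s_t/N_t$ for the values after $t$ steps. Let
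\[
\rho:=\min\{t:\ r_t\notin(\eta,1-\eta)\ \mbox{ or }\ x_t\le\delta\ \mbox{ or }\ t=\bar t\,\}.
\]
Before $\rho$ both frequencies exceed $\eta\delta$. So neither allele has a single copy at any step up to and including $\rho$.

\medskip\noindent\emph{Step 1: exit of the ratio.}
Suppose that $r_\rho\le\eta$. By Lemma \ref{lmm:two}, with conditional probability at least $1-(M+1)\eta$ the ratio stays below $1/(M+1)$ from then on. In that case $a$ is the first to have a single copy, and $b$ then has more than $M$ copies. The case $r_\rho\ge1-\eta$ is symmetric. It remains to show that $\BP(\eta<r_\rho<1-\eta)\le2\eta$.

\medskip\noindent\emph{Step 2: the elapsed time is bounded.}
For the step from $u$ to $u+1$, let $N^+$, $s^+$ and $x^+$ refer to the larger of the two populations, and $x^-$ to the smaller. Put
\[
D_u:=x^-/x^+-1 .
\]
Call the step \emph{marked} if the individual added or removed carries $a$ or $b$. Then $|D_u|\le1/s^+$ for a marked step, and $D_u=1/(N^+-1)$ otherwise. In particular $|D_u|\le1/12$ for $u<\rho$. A uniform removal preserves the mean frequency. So $D_u$ is a martingale difference in the direction of time in which the step is a removal.

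By Lemma \ref{lmm:two}(i), and since $r_u(1-r_u)\ge\eta/2$ for $u<\rho$,
\[
\BE\sum_{u<\rho,\ \mathrm{down}}\frac1{N_us_u}\le\frac1{2\eta}.
\]
The left side equals the expected sum of $s_u^{-2}$ over marked down steps before $\rho$. It also bounds the expected sum of $N_u^{-2}$ over all down steps before $\rho$. Applying \eqref{telescope} to $(s_u)$ and to $(N_u)$ gives similar bounds for up steps. Hence, for an absolute constant $C$,
\[
\BE\Sigma\le C/\eta,\qquad\mbox{where }\Sigma:=\tau(\rho)+\sum_{u<\rho}D_u^2 .
\]
By Markov's and Doob's inequalities, we can fix $T$, depending only on $\eta$, such that the event
\[
\EE:=\Bigl\{\Sigma<T,\ \ \max_{t\le\rho}\Bigl|\sum_{u<t,\ \mathrm{down}}D_u\Bigr|<T\Bigr\}
\]
fails with probability at most $\eta$. On $\EE$ we have $\rho<\bar t$. So it remains to show that $\BP(\EE,\ x_\rho\le\delta)\le\eta$ for small $\delta$.

\medskip\noindent\emph{Step 3: frequencies do not jump.}
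Divide $[0,\bar t\,]$ into at most $(T+2)\delta^{-3}$ intervals $[g,g']$, each with $\tau(g')-\tau(g)\le2\delta^3$. Give an allele the sign $+1$ or $-1$ according as its label is below or above $\frac12$. Let $\bar f_t$ be the average sign in the population at step $t$. Then $|\bar f_{u+1}-\bar f_u|\le4/N_u$. The increments at down steps are martingale differences for increasing $t$, and those at up steps are martingale differences for decreasing $t$.

Suppose that $|\bar f_t-\bar f_g|\ge\delta/2$ for some $t\in[g,g']$. Then a partial sum of the first kind starting from $g$, or of the second kind starting from $g'$, has absolute value at least $\delta/6$. By the maximal form of the Azuma--Hoeffding inequality, this has probability at most $4e^{-c/\delta}$ for an absolute constant $c>0$.

The signs are independent and symmetric, given which individuals share an allele. So if some allele changes in frequency by at least $\delta/2$ between $g$ and $t$, then $|\bar f_t-\bar f_g|\ge\delta/2$ with conditional probability at least $\frac12$. Therefore, except with probability
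\begin{equation}\label{modulus}
8(T+2)\,\delta^{-3}e^{-c/\delta},
\end{equation}
in each of the intervals every frequency stays within $\delta/2$ of its value at the left endpoint.

\medskip\noindent\emph{Step 4: the pair does not collapse.}
Fix a left endpoint $g$. For any two alleles present at step $g$, define their variables $D_u$ as above. Put
\[
W:=\prod_{u<g,\ \mathrm{up}}(1+6D_u)
\]
if both alleles have frequency at least $\eta\delta$ at all steps $0,\ldots,g$, and $W:=0$ otherwise. Follow the population in the original direction of time, from step $g$ to step $0$. While the frequency condition holds, each factor is positive and has conditional mean $1$. So $W$ has conditional mean at most $1$ given the population at step $g$. At most $(\eta\delta)^{-2}$ pairs satisfy the condition at step $g$. Hence
\begin{equation}\label{Wbound}
\BE\sum_{\mathrm{pairs}}W\le(\eta\delta)^{-2}.
\end{equation}

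Now suppose that $\EE$ holds, that $x_\rho\le\delta$, and that the exceptional event of Step 3 does not occur. Let $g$ be the last left endpoint strictly before $\rho$. Then $x_g\le2\delta$, whereas $x_0\ge2\eps$. For $|D|\le\frac12$ we have $D-D^2\le\log(1+D)\le D$. So for the pair $a,b$,
\[
\log\frac\delta\eps\ \ge\ \log\frac{x_g}{x_0}=\sum_{u<g,\ \mathrm{down}}\log(1+D_u)-\sum_{u<g,\ \mathrm{up}}\log(1+D_u)\ \ge\ -2T-\sum_{u<g,\ \mathrm{up}}D_u .
\]
This pair satisfies the frequency condition up to $g$, and therefore
\[
\log W\ \ge\ 6\sum_{u<g,\ \mathrm{up}}D_u-36T\ \ge\ 6\log(\eps/\delta)-48T .
\]
By \eqref{Wbound} and Markov's inequality, summed over the possible values of $g$, this has probability at most
\[
(T+2)\,\delta^{-3}\,(\eta\delta)^{-2}\,(\delta/\eps)^6e^{48T}=(T+2)\,\eta^{-2}\eps^{-6}e^{48T}\,\delta .
\]
For small enough $\delta$, the sum of this bound and \eqref{modulus} is at most $\eta$. This completes the proof.\qed

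\end{document}
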